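\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\sI}{\mathsf I}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum--classical correspondence for weakly open spin systems,\\ uniformly in time and in the number of spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
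\maketitle

\begin{abstract}
Classical spins are routinely used to predict the high-temperature dynamics of quantum spins, even of spins $1/2$. The known theorems that relate the two dynamics either stop at the logarithmic Ehrenfest time or, when they use weak decoherence to go further, give no control as the number of degrees of freedom grows. We prove a correspondence with neither restriction. Consider $N$ spins $S$ with arbitrary time-dependent pair couplings and local fields, under isotropic local noise of rate $\gamma$. At all times and for all $N$, the quantum and classical infinite-temperature correlation matrices differ in spectral norm by at most $54(\Omega/\gamma)^4/(zS(S+1))$. Here $\Omega$ is the typical size of the interaction field and $z$ is the effective coordination number. The order $1/(zS^2)$ is optimal. On a lattice, noise of rate $\gamma\gg S^{-4/3}$ suffices in any volume. For spins $1/2$ with random couplings and arbitrary local fields we determine the noise threshold up to a factor $\sqrt{\log N}$: it is the size of one individual coupling. The proof treats the quantum dynamics as a spectral approximation of the classical Kolmogorov equation and estimates its weak error.
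\end{abstract}

\tableofcontents

\section{Introduction}

In a chaotic system the quantum and the classical evolution are in general only known to agree up to the Ehrenfest time, which is logarithmic in $\hbar$. It has long been expected that weak decoherence restores the agreement at later times (see Zurek \& Paz~\cite{ZP}). For a fixed number $d$ of degrees of freedom this is now a theorem. Hern\'andez, Ranard \& Riedel~\cite{HRR1,HRR2} prove it for diffusion strengths $D\gg\hbar^{4/3}$, and they show in \cite{HRR3} that this threshold is optimal. Galkowski \& Zworski~\cite{GZ} obtain estimates in Hilbert--Schmidt norm. Pilatowsky-Cameo et al.~\cite{PCRR} treat one large spin $S$ with the noise used below, for rates $\gamma\gg S^{-4/3}$. None of these bounds is uniform in $d$. The explicit one in \cite{HRR1} is proportional to $d^{3/2}t$, so it gives no information in the thermodynamic limit.

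For many interacting spins, Fr\"ohlich, Knowles \& Lenzmann~\cite{FKL} derive the classical equations at fixed times, in the large-spin and mean-field limits. Ataei et al.~\cite{Ataei} treat a nonlinear damped equation for times below $\log S$. Much more is observed in practice. In solid-state magnetic resonance, classical simulations reproduce infinite-temperature correlation functions even of spins $1/2$, provided that each spin has enough neighbours (see, e.g., \cite{LZ,TW,EF,Schubert}). Elsayed \& Fine~\cite{EF} ask for the limits of this agreement and propose an empirical criterion, based on an effective number of neighbours. The explanations that we know of rest on numerics, on frequency moments, or on formal expansions (see, e.g., \cite{LZ,Graesser,EZ}). Other work shows that noisy spin systems can be simulated by classical algorithms, either above a critical noise strength \cite{LDJ} or, for circuits, by truncating Pauli expansions \cite{SYGY}. These algorithms do not integrate the classical equations of motion. In this article we prove that the classical equations are accurate at all times, uniformly in the number of spins, under noise that vanishes in the classical limit. The classical limit may be one of large spin or one of large coordination number.

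We state the main result for two-point functions. Let $N\ge2$ and $\gamma\ge0$. Let the local fields $b_i(t)\in\R^3$ and the symmetric matrix $J(t)\in\R^{3N\times3N}$ depend smoothly on $t\ge0$. We assume that the $3\times3$ blocks $J_{ij}$ satisfy $J_{ii}=0$, and that the numbers
\begin{equation}\label{eq:param}
\begin{aligned}
\eps&=\sup_t\max_{i,j}\|J_{ij}(t)\|, &
\Omega&=\sup_t\max_i\Big(\sum_j\|J_{ij}(t)\|^2\Big)^{1/2},\\
\lambda&=\sup_t\|J(t)\|, &
\eps_*&=\sup_t\max_{I\neq\emptyset}\frac{\|(J_{ij}(t))_{i,j\in I}\|}{\sqrt{|I|}}
\end{aligned}
\end{equation}
are positive and finite. All matrix norms are spectral norms. We call $z=\Omega^2/\eps^2$ the effective coordination number.

For $S\in\{\frac12,1,\frac32,\dots\}$ put $\kappa=S(S+1)$. Let $\Sigma_i^a$, $a=1,2,3$, be the spin-$S$ matrices at site $i$, and let $\hat s_i=\sqrt{3/\kappa}\,\Sigma_i$. For $S=\frac12$ the $\hat s_i^a$ are the Pauli matrices. Let $\Phi_t$ be the solution map of the Lindblad equation
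\begin{equation}\label{eq:lindblad}
\begin{aligned}
\dot\rho&=-\ii[H_t,\rho]-\frac\gamma2\sum_{i,a}[\Sigma_i^a,[\Sigma_i^a,\rho]],\\
H_t&=\sqrt{\kappa/3}\,\Big(\sum_ib_i(t)\cdot\hat s_i+\frac12\sum_{i,j}\hat s_i\cdot J_{ij}(t)\hat s_j\Big).
\end{aligned}
\end{equation}
The classical spins $s_i$ have length $\sqrt3$, start independent and uniformly distributed, and solve the Stratonovich equation
\begin{equation}\label{eq:sde}
\dd s_i=\Big(b_i\,\dd t+\sum_jJ_{ij}s_j\,\dd t+\sqrt\gamma\circ\dd B_i\Big)\times s_i,
\end{equation}
where the $B_i$ are independent standard Brownian motions in $\R^3$. With $\tau$ the normalized trace, define the $3N\times3N$ correlation matrices and their distance by
\[
C^S_t=\big(\tau(\hat s_i^a\,\Phi_t\hat s_j^c)\big)_{ia,jc},\qquad
C^\infty_t=\big(\E[s_i^a(t)s_j^c(0)]\big)_{ia,jc},\qquad
\Delta_t=\|C^S_t-C^\infty_t\|.
\]
Both matrices equal the identity at $t=0$. The number $\Delta_t$ controls local autocorrelations, free induction decays, and all spatial Fourier modes at once.

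\begin{theorem}\label{thm:main}
The following statements hold for every $N$, every $S$, and every $t\ge0$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then
\[
\Delta_t\le\frac{54}{zS(S+1)}\Big(\frac\Omega\gamma\Big)^4.
\]
\item[(ii)] If $\gamma>0$, then
\[
\Delta_t\le\frac{2}{S(S+1)}\,\frac\lambda\gamma\Big(1+\frac{4\lambda}\gamma\Big)^{1/2}
\qquad\text{and}\qquad
\Delta_t\le6\Big(\frac{\eps_*}\gamma\Big)^2.
\]
\item[(iii)] For every $\gamma\ge0$, and in particular for closed systems,
\[
\Delta_t\le\frac{7(\Omega t)^2e^{35\lambda t}}{zS(S+1)}.
\]
\item[(iv)] Let $S=\frac12$, let $J$ be any constant coupling matrix, and let $\gamma\le\eps/400$. Then there are local fields for which $\Delta_{\pi/\eps}\ge\frac12$.
\end{itemize}
\end{theorem}

Items (i)--(iii) are the case of linear observables in Theorems~\ref{thm:weak} and~\ref{thm:strong}, and item (iv) is Proposition~\ref{prop:threshold}. Proposition~\ref{prop:star} shows that the factor $1/(zS(S+1))$ in (i) and (iii) cannot be improved.

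The proof starts from an expansion of observables in spherical harmonics. For $S=\frac12$, the dual of \eqref{eq:lindblad} then becomes exactly the spectral Galerkin projection of the backward Kolmogorov equation of \eqref{eq:sde} onto harmonics of degree at most one at each site. For larger $S$ the projection is replaced by a gradual cutoff. The one-spin identities behind this are known (see \cite{VG,KE,ZC,KZG}). We write the error as the difference of two generators tested against a Kolmogorov solution. This is the method of Talay \& Tubaro~\cite{TT}, which Jacobe de Naurois, Jentzen \& Welti~\cite{JJW} apply to spectral Galerkin approximations of stochastic wave equations. Our moment bounds are related to the operator size estimates of Yin \& Lucas~\cite{YL} and to the picture of size saturation under noise in Schuster \& Yao~\cite{SY}. The main new step is Lemma~\ref{lem:occupation}. The two generators differ only in transitions to or from degree at least two at some site, and that lemma shows that such degrees are rarely reached, in both dynamics.

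Three examples show what the theorem gives.

\emph{Large spins on a lattice.} If $\sup_{t,i}\sum_j\|J_{ij}(t)\|\le1$, then $\lambda\le1$. For $\gamma\le1$ item (ii) gives $\Delta_t\le5S^{-2}\gamma^{-3/2}$. So the condition $\gamma\gg S^{-4/3}$, known for one spin \cite{PCRR}, suffices in every volume.

\emph{Spins $1/2$ with many neighbours.} Let each spin have $z$ neighbours with $\|J_{ij}\|=z^{-1/2}$, on any graph and with any signs. Then $\Omega=1$, while the total coupling $\sum_j\|J_{ij}\|=\sqrt z$ diverges. Item (i) gives $\Delta_t\le72/(z\gamma^4)$, so $\gamma\gg z^{-1/4}$ suffices. On a translation-invariant lattice the number $n_{\rm eff}$ of \cite{EF} is $(\sum_j\|J_{ij}\|_F^2)^2/\sum_j\|J_{ij}\|_F^4$, with $\|\cdot\|_F$ the Frobenius norm. It satisfies $z/3\le n_{\rm eff}\le9z^2$. Items (i) and (iii) thus prove an asymptotic form of the criterion of Elsayed \& Fine.

\emph{Sherrington--Kirkpatrick couplings.} Let $S=\frac12$ and let the couplings have size $N^{-1/2}$ and independent random signs. With high probability the correspondence holds for all local fields if $\gamma\gg\sqrt{(\log N)/N}$ (Corollary~\ref{cor:random}). By item (iv) it fails for some local fields if $\gamma\le N^{-1/2}/400$.

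The noise makes correlations decay at least like $e^{-\gamma t}$. The bounds therefore carry information up to times of order $1/\gamma$. In the examples this is a positive power of $S$, $z$, or $N$, whereas the Ehrenfest time is logarithmic. Our results concern infinite temperature and, by Corollary~\ref{cor:states}, typical pure product states. Unlike \cite{HRR1,HRR2}, they do not cover every coherent initial state. For spins $1/2$ with arbitrary couplings and $\Omega=1$ we only locate the threshold between $z^{-1/2}$ and $z^{-1/4}$. We do not prove that the exponent $4/3$ is optimal for correlation functions.

Sections~\ref{sec:notation} and~\ref{sec:setting} introduce the objects used in the proofs. Section~\ref{sec:prelim} places both dynamics in one Hilbert space and derives a weighted energy inequality. Section~\ref{sec:upper} contains the upper bounds and their applications, and Section~\ref{sec:lower} contains the lower bounds.

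\subsection{Notation}\label{sec:notation}

The letters $i,j$ denote sites, and $a,c\in\{1,2,3\}$ denote components. For $n\in\N_0^N$ put
\[
k_j(n)=\tfrac12n_j(n_j+1),\qquad k(n)=\sum_jk_j(n),\qquad D(n)=\#\{j:n_j\ge2\}.
\]
In a sum over pairs $(n,j)$ we write $n'$ for the multi-index obtained from $n$ by increasing $n_j$ by one. We often use the elementary relations
\begin{equation}\label{eq:elem}
k(n')=k(n)+n'_j,\qquad \sum_jn_j^2\le2k(n),\qquad k(n')\le3k(n)\quad(n\ne0).
\end{equation}
For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of the uniform probability measure. Hermitian matrices carry the inner product $\tau(AA')$.

\subsection{Setting}\label{sec:setting}

We keep the objects in \eqref{eq:param}--\eqref{eq:sde} and fix $T>0$. Let $\cY_m$ be the space of real spherical harmonics of degree $m$ on the sphere of radius $\sqrt3$. The operators $\ell^a=(s\times\nabla)^a$ are skew-symmetric, preserve $\cY_m$, and satisfy $-\sum_a(\ell^a)^2=m(m+1)$ on $\cY_m$. Multiplication by $s^a$ equals $\alpha^a+(\alpha^a)^*$, where $\alpha^a$ maps $\cY_{m+1}$ to $\cY_m$ and vanishes on $\cY_0$. Put
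\[
w_m=\max\Big\{0,\,1-\frac{m(m+2)}{4\kappa}\Big\}^{1/2},\qquad
Q^af=w_m(\alpha^a)^*f+w_{m-1}\alpha^af\quad(f\in\cY_m),
\]
where the last term is absent for $m=0$. We also allow $S=\infty$, which stands for the classical system. In that case $w_m=1$, and $Q^a$ is multiplication by $s^a$.

Let $\cH$ be the real $L^2$ space of the product of $N$ spheres. It is the orthogonal sum of the sectors $\cH_n=\cY_{n_1}\otimes\dots\otimes\cY_{n_N}$, and $u_n$ denotes the component of $u$ in $\cH_n$. Let $\cH^S$ be the sum of the sectors with $\max_jn_j\le2S$. A subscript $j$ on a one-spin operator means that it acts at site $j$. Define
\begin{equation}\label{eq:gen}
\begin{gathered}
K=-\frac12\sum_{i,a}(\ell_i^a)^2,\qquad X_j^c=\sum_{i,a}J_{ji}^{ca}(t)\,\ell_i^a,\\
\cL_t^S=\sum_ib_i(t)\cdot\ell_i+\sum_{j,c}Q_j^cX_j^c-\gamma K .
\end{gathered}
\end{equation}
The operator $K$ acts on $\cH_n$ as the number $k(n)$. The operator $X_j^c$ preserves each sector and does not act at site $j$. Since $w_{2S}=0$, the space $\cH^S$ is invariant under $\cL_t^S$.

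For smooth $f,g\in\cH^S$, the \emph{backward} and the \emph{forward solution} on $[0,T]$ are defined by
\[
\dot u(t)=\cL^S_{T-t}u(t),\quad u(0)=f,\qquad\qquad \dot v(t)=(\cL^S_t)^*v(t),\quad v(0)=g.
\]
We set $U^Sf=u(T)$. For finite $S$ these are linear ordinary differential equations. For $S=\infty$ they are linear parabolic or transport equations with smooth coefficients on a compact manifold. In all cases the solutions are smooth in time and space. The series below therefore converge absolutely and may be differentiated term by term.

The adjoint $(\cL_t^S)^*$ is obtained by changing the signs of $b$ and $J$. Neither this change nor time reversal affects the bounds \eqref{eq:param}. We therefore use the word \emph{solution} for both types and for any $S\le\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of the symbol map}

The map in the first lemma is the Stratonovich--Weyl correspondence \cite{VG}. The formula for the symmetrized product is a form of the spin Bopp operators of \cite{KE,ZC}. We include a proof because the exact value of $w_m$ matters.

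\begin{lemma}\label{lem:symbol}
Let $S<\infty$. There is a linear isometry $\iota$ from the Hermitian $(2S+1)\times(2S+1)$ matrices onto $\bigoplus_{m\le2S}\cY_m$ such that $\iota\one=1$, $\iota\hat s^a=s^a$, and
\[
\iota\big(\ii[\Sigma^a,A]\big)=\ell^a\iota A,\qquad \iota\big(\tfrac12(\hat s^aA+A\hat s^a)\big)=Q^a\iota A .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
Complexify both spaces, and write $\hat s^\pm=\hat s^1\pm\ii\hat s^2$, and likewise $s^\pm$ and $\Sigma^\pm$. Under the operators $\ii[\Sigma^a,\cdot]$ the matrices split into irreducible representations of dimension $2m+1$, $0\le m\le2S$, with highest weight vectors $(\hat s^+)^m$. Under the $\ell^a$ the space $\cY_m$ carries the same representation, with highest weight vector $(s^+)^m$. Let $\hat\psi_m$ and $\psi_m$ be these vectors divided by their norms, and let $\iota$ be the intertwiner with $\iota\hat\psi_m=\psi_m$. By Schur's lemma it is unitary, and it maps $\one$ to $1$ and $\hat s^a$ to $s^a$.

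Let $\mathcal R$ be the rotation by $\pi$ about the first axis. Then $\hat\psi_m^*=\mathcal R\hat\psi_m$ and $\overline{\psi_m}=\mathcal R\psi_m$. The intertwiner $A\mapsto\overline{\iota(A^*)}$ thus agrees with $\iota$ on every $\hat\psi_m$, and hence everywhere. So Hermitian matrices correspond to real functions.

The maps $\hat Q^aA=\frac12(\hat s^aA+A\hat s^a)$ are self-adjoint and form a vector operator. By the Wigner--Eckart theorem, the block of $\iota\hat Q^a\iota^{-1}$ from degree $m$ to degree $m+1$ is a multiple of $(\alpha^a)^*$, and the block from $m$ to $m$ is a multiple of $\ell^a$. The block from $m+1$ to $m$ is the adjoint of the first, and all other blocks vanish. The number
\[
\tau(\hat\psi_m^*\hat Q^3\hat\psi_m)=\tfrac12\tau\big(\hat s^3(\hat\psi_m\hat\psi_m^*+\hat\psi_m^*\hat\psi_m)\big)
\]
changes sign under $\mathcal R$, so it is zero. As $\ell^3\psi_m=\ii m\psi_m$, the diagonal blocks vanish.

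To find the remaining multiple, note that $\hat Q^1+\ii\hat Q^2$ maps $(\hat s^+)^m$ to $(\hat s^+)^{m+1}$. We have $\|(s^+)^m\|^2=3^m(2m)!!/(2m+1)!!$ and
\[
\tr\big((\Sigma^-)^m(\Sigma^+)^m\big)=(m!)^2\sum_{\nu=-S}^S\binom{S-\nu}m\binom{S+\nu+m}m=(m!)^2\binom{2S+1+m}{2m+1}.
\]
For $m\le2S$ it follows that
\[
\frac{\|(s^+)^{m+1}\|^2}{\|(s^+)^m\|^2}=\frac{6(m+1)}{2m+3},\qquad
\frac{\|(\hat s^+)^{m+1}\|^2}{\|(\hat s^+)^m\|^2}=\frac{6(m+1)}{2m+3}\cdot\frac{(2S+1)^2-(m+1)^2}{4\kappa}.
\]
The last fraction is $w_m^2$, so the multiple is $w_m$.
\end{proof}

We also write $\iota$ for the $N$-fold tensor power of this map, whose range is $\cH^S$.

\begin{lemma}\label{lem:identify}
For $S<\infty$ we have $U^S\iota=\iota\Phi_T^*$, and $(U^\infty f)(s)=\E[f(s(T))\mid s(0)=s]$. In particular, for every $S\le\infty$ the entries of $C_T^S$ are $\langle s_j^c,U^Ss_i^a\rangle$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:identify}]
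The operator $\cL_t^\infty$ is the generator of \eqref{eq:sde}, and $u$ solves its backward Kolmogorov equation. Now let $S<\infty$. For commuting matrices $A_1,A_2$ we have
\[
[A_1A_2,\cdot\,]=[A_1,\cdot\,]\circ\tfrac12\{A_2,\cdot\,\}+\tfrac12\{A_1,\cdot\,\}\circ[A_2,\cdot\,],
\]
where braces denote anticommutators. By Lemma~\ref{lem:symbol}, for $i\ne j$ the map $\ii\sqrt{\kappa/3}\,[\hat s_i^a\hat s_j^c,\cdot\,]$ corresponds to $\ell_i^aQ_j^c+Q_i^a\ell_j^c$. The local fields give $\sum_ib_i\cdot\ell_i$, and the dissipator gives $-\gamma K$. Since $J$ is symmetric, the dual of the generator in \eqref{eq:lindblad} corresponds to $\cL_t^S$.
\end{proof}

For $S=\frac12$ we have $w_0=1$ and $w_1=0$. On $\cH^{1/2}$ the operator $\cL^{1/2}_t$ is therefore $\cL_t^\infty$ followed by the orthogonal projection onto $\cH^{1/2}$.

\subsection{Basic properties of the Kolmogorov equations}

For smooth $u,v\in\cH$ define
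\[
y_{n,j}(u)=\Big(\sum_c\|X_j^cu_n\|^2\Big)^{1/2},\qquad F_{n,j}(v,u)=\sum_c\langle\alpha_j^cv_{n'},X_j^cu_n\rangle .
\]
When $u$ is a solution, these quantities are formed with the couplings that appear in its equation at the time in question. Note that $y_{0,j}=0$, so the term $n=0$ can be omitted from all sums over $(n,j)$.

\begin{lemma}\label{lem:form}
For every $S\le\infty$ and all smooth $u,v$,
\begin{equation}\label{eq:form}
\langle v,\cL_t^Su\rangle=\Big\langle v,\Big(\sum_ib_i\cdot\ell_i-\gamma K\Big)u\Big\rangle+\sum_{n,j}w_{n_j}\big(F_{n,j}(v,u)-F_{n,j}(u,v)\big),
\end{equation}
and $|F_{n,j}(v,u)|\le\sqrt3\,\|v_{n'}\|\,y_{n,j}(u)$. Moreover, with $k=k(n)$ and $k_j=k_j(n)$,
\begin{align}
y_{n,j}(u)&\le\sqrt2\,\eps\,(k-k_j)\|u_n\|,\label{eq:y1}\\
\sum_jy_{n,j}(u)^2&\le2\Omega^2k^2\|u_n\|^2,\label{eq:y2}\\
\sum_jy_{n,j}(u)^2&\le2\lambda^2k\|u_n\|^2,\label{eq:y3}\\
\sum_{j:\,n_j\ge1}y_{n,j}(u)^2&\le2\eps_*^2k^2\|u_n\|^2.\label{eq:y4}
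\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
The raising part of $Q_j^c$ gives the terms $F_{n,j}(v,u)$ in \eqref{eq:form}. The lowering part gives the terms $-F_{n,j}(u,v)$, because $X_j^c$ is skew-symmetric and commutes with $\alpha_j^c$. The bound on $F_{n,j}$ follows from $\sum_c\|\alpha_j^cv_{n'}\|^2\le\sum_c\|s_j^cv_{n'}\|^2=3\|v_{n'}\|^2$.

Put $p_i=(\sum_a\|\ell_i^au_n\|^2)^{1/2}=\sqrt{2k_i}\,\|u_n\|$. As $k_i$ is an integer, $p_i\le\sqrt2\,k_i\|u_n\|$. The triangle inequality gives $y_{n,j}\le\sum_{i\ne j}\|J_{ji}\|p_i$, and hence \eqref{eq:y1}. Minkowski's inequality then gives $(\sum_jy_{n,j}^2)^{1/2}\le\Omega\sum_ip_i$, and hence \eqref{eq:y2}.

The vector $(X_j^cu_n)_{j,c}$ is $J$ applied to the vector $(\ell_i^au_n)_{i,a}$, whose squared norm is $2k\|u_n\|^2$. This proves \eqref{eq:y3}. The second vector vanishes outside $I=\{i:n_i\ge1\}$, and $|I|\le k$. This proves \eqref{eq:y4}.
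\end{proof}

For a solution $u$ and a weight $G\colon\N_0^N\to\R$ of at most polynomial growth, write
\[
\sM_u[G](t)=\sum_nG(n)\|u_n(t)\|^2,\qquad \sI_u[G]=\int_0^T\sM_u[G](t)\,\dd t .
\]
We drop the subscript $u$ when only one solution is involved.

\begin{lemma}\label{lem:energy}
Every solution $u$ satisfies
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\sM[G]+2\gamma\,\sM[kG]\le2\sqrt3\sum_{n,j}|G(n')-G(n)|\,\|u_{n'}\|\,y_{n,j}(u).
\end{equation}
In particular, if $\|u(0)\|\le1$, then $\|u(t)\|\le1$ and $2\gamma\,\sI[k]\le1$. If $u(0)$ has mean zero, then so does $u(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Apply \eqref{eq:form} with $v=\sum_nG(n)u_n$. The local fields drop out, since they are skew-symmetric and preserve each sector. The last sum becomes $\sum_{n,j}w_{n_j}(G(n')-G(n))F_{n,j}(u,u)$. Since $0\le w_m\le1$, this gives \eqref{eq:energy}. The choices $G=1$ and $G=\one_{\{n=0\}}$ give the other assertions.
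\end{proof}

\section{Upper bounds for weak and strong errors}\label{sec:upper}

\subsection{Setting}

We add the following to Section~\ref{sec:setting}. Fix an integer $q\ge1$. Let $\cP_q$ be the closed unit ball of the sum of the sectors $\cH_n$ with $n\in\{0,1\}^N$ and $1\le k(n)\le q$. Its elements are the mean-zero polynomials of degree at most $q$ and norm at most one that are affine in each spin. The corresponding quantum observable $\iota^{-1}f$ is obtained by replacing every $s_i^a$ with $\hat s_i^a$. For $\gamma>0$ put
\[
R=q-1+6\Omega^2/\gamma^2 .
\]
The functions $s_i^a$ are orthonormal, so Lemma~\ref{lem:identify} shows that
\begin{equation}\label{eq:Delta}
\Delta_T=\sup_{f,g\in\cP_1}|\langle g,(U^S-U^\infty)f\rangle| .
\end{equation}

\subsection{Convergence rates for the classical approximation}

The first lemma bounds the total degree of a solution.

\begin{lemma}\label{lem:moments}
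Let $u$ be a solution with $u(0)\in\cP_q$. Then $\sM[k^3](t)\le q^3e^{35\lambda t}$. If $\gamma>0$, then also
\[
\gamma\,\sI[k(k-1)]\le R,\qquad 2\gamma\,\sI[k^2]\le q+4\lambda/\gamma .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
In each case we combine \eqref{eq:energy}, \eqref{eq:elem}, and the Cauchy--Schwarz inequality.

For $G=k^3$ the increment is at most $5n_j'k(n')k(n)$. By \eqref{eq:y3} the right side of \eqref{eq:energy} is at most
\[
10\sqrt3\,(2\sM[k^3])^{1/2}(2\lambda^2\sM[k^3])^{1/2}\le35\lambda\,\sM[k^3].
\]
Gronwall's lemma gives the first bound.

For $G=k-1$ the increment is $n_j'$, and $1\le(k(n')-1)/k(n)$. By \eqref{eq:y2} the right side is at most
\[
2\sqrt3\,\big(2\sM[k(k-1)]\big)^{1/2}\big(2\Omega^2\sM[k]\big)^{1/2}\le\gamma\,\sM[k(k-1)]+\frac{12\Omega^2}\gamma\sM[k].
\]
Now integrate in time and use $0\le\sM[k-1](T)$, $\sM[k-1](0)\le q-1$, and $2\gamma\,\sI[k]\le1$.

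For $G=k$, inequality \eqref{eq:y3} bounds the right side by $4\sqrt3\,\lambda\,\sM[k]$. Integration gives the last bound.
\end{proof}

The next lemma bounds the weight of sites of degree at least two. For a solution $u$ define
\[
E_{j,m}(u)=\sI_u[(k-k_j)\one_{\{n_j=m\}}],\qquad
Z(u)=\int_0^T\sum_{n\ne0}\frac1{k(n)}\sum_{j:\,n_j\ge1}y_{n,j}(u(t))^2\,\dd t .
\]
If $\gamma>0$ and $\|u(0)\|\le1$, then \eqref{eq:y4} and Lemma~\ref{lem:energy} give
\begin{equation}\label{eq:Z}
Z(u)\le\eps_*^2/\gamma .
\end{equation}
Each multi-index $n'$ arises from exactly $D(n')$ pairs $(n,j)$ with $n_j\ge1$, and $k(n)\le k(n')$. For any two solutions the Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:CS}
\int_0^T\sum_{n,j:\,n_j\ge1}\|v_{n'}(t)\|\,y_{n,j}(u(t))\,\dd t\le\sI_v[kD]^{1/2}Z(u)^{1/2}.
\end{equation}
The same bound holds with $u(T-t)$ in place of $u(t)$.

\begin{lemma}\label{lem:occupation}
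Let $u$ be a solution with $u(0)\in\cP_q$, let $j$ be a site, and let $m\ge1$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then $E_{j,m+1}(u)\le6(\eps/\gamma)^2E_{j,m}(u)$.
\item[(ii)] If $\gamma>0$, then $\sI[kD]\le3\eps_*^2/\gamma^3$.
\item[(iii)] For every $\gamma\ge0$, we have $\sI[\one_{\{n_j>m\}}]\le3\eps^2T^2\,\sI[k^2\one_{\{n_j=m\}}]$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
Take $G=\one_{\{n_j>m\}}$, so that $\sM[G](0)=0$. This weight changes only when the degree at site $j$ passes from $m$ to $m+1$. By \eqref{eq:energy} and \eqref{eq:y1},
\begin{equation}\label{eq:site}
\frac\dd{\dd t}\sM[G]+2\gamma\,\sM[kG]\le2\sqrt6\,\eps\sum_{n:\,n_j=m}(k-k_j)(n)\,\|u_{n'}\|\,\|u_n\| .
\end{equation}
The function $k-k_j$ takes the same value at $n$ and $n'$. Integrating \eqref{eq:site} gives
\[
2\gamma E_{j,m+1}\le2\gamma\,\sI[kG]\le2\sqrt6\,\eps\,(E_{j,m+1}E_{j,m})^{1/2},
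\]
which is (i).

The right side of \eqref{eq:site} is also at most $2\sqrt6\,\eps\,\sM[G]^{1/2}\sM[k^2\one_{\{n_j=m\}}]^{1/2}$. Hence
\[
\sM[G](t)\le6\eps^2\Big(\int_0^t\sM[k^2\one_{\{n_j=m\}}](r)^{1/2}\,\dd r\Big)^2\le6\eps^2t\;\sI[k^2\one_{\{n_j=m\}}],
\]
and one more integration proves (iii).

For (ii) take $G=D$, for which again $\sM[G](0)=0$. The increment $D(n')-D(n)$ equals $1$ if $n_j=1$ and $0$ otherwise. By \eqref{eq:energy}, \eqref{eq:CS}, and \eqref{eq:Z},
\[
2\gamma\,\sI[kD]\le2\sqrt3\;\sI[kD]^{1/2}\eps_*\gamma^{-1/2},
\]
and (ii) follows.
\end{proof}

We now represent the error. Fix $S<\infty$ and put $d_m=1-w_m$. Then
\begin{equation}\label{eq:d}
d_0=0,\qquad 0\le d_m\le\min\Big\{1,\frac{m(m+2)}{4\kappa}\Big\}.
\end{equation}
For two solutions let
\[
\Lambda(v,u)=\int_0^T\sum_{n,j}d_{n_j}\|v_{n'}(t)\|\,y_{n,j}(u(T-t))\,\dd t .
\]

\begin{lemma}\label{lem:error}
Let $u$ be the backward solution for spin $S$ with $u(0)=f\in\cP_q$. Let $v$ be the classical forward solution with smooth initial value $g$. Then
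\[
|\langle g,(U^S-U^\infty)f\rangle|\le\sqrt3\,\big(\Lambda(v,u)+\Lambda(u,v)\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Differentiating $t\mapsto\langle v(t),u(T-t)\rangle$ gives
\begin{equation}\label{eq:duhamel}
\langle v(T),f\rangle-\langle g,U^Sf\rangle=\int_0^T\big\langle v(t),(\cL_t^\infty-\cL_t^S)u(T-t)\big\rangle\,\dd t .
\end{equation}
The same computation with $S=\infty$ shows that $\langle v(T),f\rangle=\langle g,U^\infty f\rangle$. By \eqref{eq:form} the integrand is $\sum_{n,j}d_{n_j}(F_{n,j}(v,u)-F_{n,j}(u,v))$, evaluated at $v(t)$ and $u(T-t)$. Apply the bound on $F_{n,j}$, and substitute $t\to T-t$ in the second term.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $f,g\in\cP_q$ and $\mathrm{err}=|\langle g,(U^S-U^\infty)f\rangle|$. If $\gamma>0$, then
\begin{equation}\label{eq:weak}
\mathrm{err}\le\frac{9\eps^2R}{\kappa\gamma^2}\qquad\text{and}\qquad\mathrm{err}\le\frac{6\eps_*^2}{\gamma^2}.
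\end{equation}
For every $\gamma\ge0$ we have $\mathrm{err}\le7q^3\eps^2T^2e^{35\lambda T}/\kappa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $u,v$ as in Lemma~\ref{lem:error}. Both start in $\cP_q$, so Lemmas~\ref{lem:moments} and~\ref{lem:occupation} apply to both. Each bound below on $\Lambda(v,u)$ therefore also holds for $\Lambda(u,v)$, and $\mathrm{err}$ is at most $2\sqrt3$ times that bound. From \eqref{eq:d} and $m(m+2)\le\frac32m(m+1)$ for $m\ge1$ we get
\begin{equation}\label{eq:dk}
d_{n_j}\le\frac{3k_j(n)}{4\kappa}.
\end{equation}

We first use \eqref{eq:y1} and Lemma~\ref{lem:occupation}(i):
\[
\Lambda(v,u)\le\sqrt2\,\eps\sum_j\sum_{m\ge1}d_m\big(E_{j,m+1}(v)E_{j,m}(u)\big)^{1/2}
\le\frac{2\sqrt3\,\eps^2}\gamma\sum_j\sum_{m\ge1}d_m\big(E_{j,m}(v)E_{j,m}(u)\big)^{1/2}.
\]
Since $\sum_jk_j(k-k_j)\le k(k-1)$, inequality \eqref{eq:dk} and Lemma~\ref{lem:moments} give
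\[
\sum_j\sum_{m\ge1}d_mE_{j,m}(u)\le\frac3{4\kappa}\sI_u[k(k-1)]\le\frac{3R}{4\kappa\gamma},
\]
and the same for $v$. By the Cauchy--Schwarz inequality, $\Lambda(v,u)\le\frac{3\sqrt3}2\,\eps^2R/(\kappa\gamma^2)$. This proves the first bound in \eqref{eq:weak}.

Next, $d_m\le\one_{\{m\ge1\}}$. So \eqref{eq:CS}, \eqref{eq:Z}, and Lemma~\ref{lem:occupation}(ii) give $\Lambda(v,u)\le\sqrt3\,\eps_*^2/\gamma^2$. This proves the second bound.

Finally, \eqref{eq:y1}, Lemma~\ref{lem:occupation}(iii), and \eqref{eq:dk} give
\begin{align*}
\Lambda(v,u)&\le\sqrt2\,\eps\sum_j\sum_{m\ge1}d_m\,\sI_v[\one_{\{n_j>m\}}]^{1/2}\,\sI_u[k^2\one_{\{n_j=m\}}]^{1/2}\\
&\le\sqrt6\,\eps^2T\,\frac3{4\kappa}\,\sI_v[k^3]^{1/2}\,\sI_u[k^3]^{1/2}.
\end{align*}
By Lemma~\ref{lem:moments} both integrals are at most $Tq^3e^{35\lambda T}$. It remains to note that $2\sqrt3\cdot\sqrt6\cdot\frac34<7$.
\end{proof}

The next theorem compares the entire Heisenberg operator with the classical observable.

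\begin{theorem}\label{thm:strong}
Let $\gamma>0$ and $f\in\cP_q$.
\begin{itemize}
\item[(i)] For every $S$,
\[
\|(U^S-U^\infty)f\|\le\frac{2\lambda}{\kappa\gamma}\Big(q+\frac{4\lambda}\gamma\Big)^{1/2}.
\]
\item[(ii)] For $S=\frac12$,
\[
\|(U^S-U^\infty)f\|^2\le\gamma^{-2}\min\big\{\tfrac32\eps_*^2,\;3\eps^2R\big\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Apply Lemma~\ref{lem:error} with an arbitrary smooth $g$ of norm at most one. About $v$ we use only that $\sI_v[k]\le1/(2\gamma)$.

By \eqref{eq:d} we have $d_{n_j}\le k_j(n')/(2\kappa)$, and clearly $\sum_jk_j^2\le k^2$. With \eqref{eq:y3} we obtain
\[
\Lambda(u,v)\le\frac1{2\kappa}\,\sI_u[k^2]^{1/2}\big(2\lambda^2\sI_v[k]\big)^{1/2},\qquad
\Lambda(v,u)\le\frac1{2\kappa}\,\sI_v[k]^{1/2}\big(6\lambda^2\sI_u[k^2]\big)^{1/2}.
\]
In the second estimate we inserted $1\le3k(n)/k(n')$ before applying the Cauchy--Schwarz inequality. Item (i) now follows from Lemma~\ref{lem:moments} and $\sqrt6\,(1+\sqrt3)/4<2$.

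For $S=\frac12$ the solution $u$ is supported on $n\in\{0,1\}^N$, so $\Lambda(u,v)=0$. In $\Lambda(v,u)$ only pairs with $n\in\{0,1\}^N$ and $n_j=1$ occur, and for these the map $(n,j)\mapsto n'$ is injective. Hence
\[
\Lambda(v,u)^2\le\sI_v[k]\,Z(u)\le Z(u)/(2\gamma).
\]
Besides \eqref{eq:Z}, we have $Z(u)\le2\eps^2\sI_u[(k-1)^2]\le2\eps^2R/\gamma$ by \eqref{eq:y1} and Lemma~\ref{lem:moments}. This proves (ii).
\end{proof}

For $q=1$ we have $R=6\Omega^2/\gamma^2$. Together with \eqref{eq:Delta} and $\eps^2=\Omega^2/z$, Theorems~\ref{thm:weak} and~\ref{thm:strong}(i) give items (i)--(iii) of Theorem~\ref{thm:main}.

\subsection{Examples}

\subsubsection{Random couplings}

\begin{cor}\label{cor:random}
Let the blocks $J_{ij}$, $i<j$, be constant in time, independent, and centred, with $\|J_{ij}\|\le\eps_0$. With probability at least $1-1/N$, the bound
\[
|\langle g,(U^S-U^\infty)f\rangle|\le1344\,\frac{\eps_0^2\log N}{\gamma^2}
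\]
holds simultaneously for all local fields, all $S$, all $\gamma,T>0$, and all $f,g\in\cP_N$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $I$ be a set of $m$ sites, and let $\xi\in(\R^3)^I$ be a unit vector. The sum $\xi\cdot J\xi=2\sum_{i<j}\xi_i\cdot J_{ij}\xi_j$ has independent centred terms bounded by $2\eps_0|\xi_i||\xi_j|$. By Hoeffding's inequality, its modulus exceeds $r$ with probability at most $2e^{-r^2/(4\eps_0^2)}$.

The unit sphere of $(\R^3)^I$ has a $\frac14$-net with at most $9^{3m}\le N^{10m}$ points. The norm of $(J_{ij})_{i,j\in I}$ is at most twice the maximum of $|\xi\cdot J\xi|$ over this net (see \cite[Chapter~4]{Ver}). Take $r^2=56\eps_0^2m\log N$ and sum over all nets and all $I$. Outside an event of probability $2\sum_{m\ge1}N^{-3m}\le1/N$ we get $\eps_*^2\le224\,\eps_0^2\log N$. Now apply the second bound in \eqref{eq:weak}.
\end{proof}

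\subsubsection{Typical initial states and the truncated Wigner approximation}

The truncated Wigner approximation evolves the Wigner function of the initial state by the classical dynamics. For spins $1/2$, the discrete version of Schachenmayer, Pikovski \& Rey~\cite{SPR} gives each spin the component $1$ along its Bloch vector and two transverse components $\pm1$. Item (ii) below concerns this rule with a uniformly random transverse frame. As in \cite{SYGY}, a Hilbert--Schmidt bound yields accuracy on average over the initial state.

\begin{cor}\label{cor:states}
Let $\gamma>0$, $f\in\cP_q$, and $\hat f=\iota^{-1}f$. Let $\delta=\|(U^S-U^\infty)f\|$, which is bounded in Theorem~\ref{thm:strong}.
\begin{itemize}
\item[(i)] Let $\rho$ be a random density matrix whose mean is maximally mixed, for instance a uniformly random basis state or product of coherent states. Let $W_\rho=(2S+1)^N\iota\rho$ be its Wigner function. Then
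\[
\E\,\big|\tr(\hat f\,\Phi_T\rho)-\langle W_\rho,U^\infty f\rangle\big|^2\le\delta^2 .
\]
\item[(ii)] Let $S=\frac12$, and let $\rho_x$ be the pure product state with independent uniform Bloch vectors $x_i$. Given $x$, start \eqref{eq:sde} from independent spins that are uniform on the circles $\{s_i:|s_i|^2=3,\ s_i\cdot x_i=1\}$. Then
\[
\E\,\big|\tr(\hat f\,\Phi_T\rho_x)-\E[f(s(T))\mid x]\big|^2\le\delta^2 .
\]
\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
Let $h=(U^S-U^\infty)f$, and let $A$ be the matrix for which $\iota A$ is the projection of $h$ onto $\cH^S$. The difference in (i) is $\langle W_\rho,h\rangle=\tr(\rho A)$. Its second moment is at most $\E\tr(\rho A^2)=\tau(A^2)\le\|h\|^2$.

In (ii) we have $\E[s_i(0)\mid x]=x_i$. Since $U^{1/2}f$ is affine in each spin, it follows that $\tr(\hat f\,\Phi_T\rho_x)=\E[(U^{1/2}f)(s(0))\mid x]$. The difference is thus $\E[h(s(0))\mid x]$. Unconditionally $s(0)$ is uniform, and Jensen's inequality gives the claim.
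\end{proof}

\section{Lower bounds for weak errors}\label{sec:lower}

\subsection{Optimality of the convergence rate}

\begin{prop}\label{prop:star}
Let $b=0$. Let $J_{1j}=J_{j1}=\eps\,\mathrm{diag}(0,0,1)$ for $2\le j\le N$, and let all other blocks vanish, so that $z=N-1$ and $\lambda=\Omega$. For every $S$, every $\gamma\ge0$, and $T=1/(10\max\{\gamma,\Omega\})$,
\[
\Delta_T\ge\frac{10^{-7}}{zS(S+1)}\Big(\frac{\Omega}{\max\{\gamma,\Omega\}}\Big)^4 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
For $S\le\infty$ the generator is $\eps\sum_{j\ge2}(Q_j^3\ell_1^3+Q_1^3\ell_j^3)-\gamma K$. We have $\ell^3s^+=\ii s^+$, and $\ell^3$ annihilates functions of $s^3$. Hence
\begin{equation}\label{eq:factor}
U^Ss_1^+=e^{-\gamma T}s_1^+\prod_{j\ge2}\phi(T,s_j^3),\qquad \dot\phi=(\ii\eps Q^3-\gamma K)\phi,\quad\phi(0)=1,
\end{equation}
where the equation for $\phi$ is posed on one sphere. Let $\chi_S$ be the mean of $\phi(T)$.

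In the basis of normalized Legendre polynomials, $Q^3$ is tridiagonal with zero diagonal. Its off-diagonal entries are $\beta_mw_m$, where $\beta_m^2=3(m+1)^2/((2m+1)(2m+3))\le1$. The Dyson series gives
\[
\chi_S=\sum_{r\ge0}(-\eps^2)^r\sum_\sigma V_\sigma\prod_{\text{steps }m\to m+1\text{ of }\sigma}\beta_m^2w_m^2 .
\]
Here $\sigma$ runs over the nearest-neighbour paths in $\N_0$ from $0$ to $0$ with $2r$ steps. For $r\ge1$ there are at most $4^{r-1}$ of them. The number $V_\sigma\in[0,T^{2r}/(2r)!]$ is the integral of the damping factors over the ordered jump times, and it does not depend on $S$. In particular $\chi_S$ is real, and $\langle s_1^1,U^Ss_1^1\rangle=e^{-\gamma T}\chi_S^z$.

Put $\xi=\eps T$, so that $z\xi^2\le10^{-2}$. The series shows that $|\chi_S-1|\le\xi^2$. The first path whose weight depends on $S$ is $0,1,2,1,0$. Its contribution to $\chi_\infty-\chi_S$ is at least
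\[
\frac45\cdot\frac3{4\kappa}\cdot\frac{e^{-3\gamma T}\xi^4}{24}\ge0.018\,\frac{\xi^4}\kappa .
\]
For a path with $2r$ steps we have $1-\prod w_m^2\le r^3/(4\kappa)$. So the terms with $r\ge3$ contribute, in modulus, at most
\[
\sum_{r\ge3}\frac{4^{r-1}r^3\xi^{2r}}{4\kappa\,(2r)!}\le0.2\,\frac{\xi^6}\kappa\le0.002\,\frac{\xi^4}\kappa .
\]
Thus $\chi_\infty-\chi_S\ge\xi^4/(100\kappa)$, and
\[
\Delta_T\ge e^{-\gamma T}(\chi_\infty^z-\chi_S^z)\ge e^{-1/10}(1-z\xi^2)\,\frac{z\xi^4}{100\kappa}\ge\frac{(\Omega T)^4}{200\,z\kappa}.\qedhere
\]
\end{proof}

\subsection{Necessity of noise above the strongest coupling}

The last result uses rapidly rotating local fields to isolate one bond, as in dynamical decoupling.

\begin{prop}\label{prop:threshold}
Let $J$ be constant in time, let $\gamma\le\eps/400$, and let $T=\pi/\eps$. There are smooth local fields for which $\|C_T^{1/2}-C_T^\infty\|\ge\frac12$.
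\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
After relabelling the sites, there are unit vectors $p_1,p_2$ with $p_1\cdot J_{12}p_2=\eps$. Let $O_1(\theta)$ be the rotation by $\theta$ about $p_1$, and let $O_2(\theta)$ be the rotation by $2\theta$ about $p_2$. For $i\ge3$ let $O_i(\theta)$ be the product of the rotation by $4\theta$ about the third axis and the rotation by $8\theta$ about the first axis. This product has mean zero, and its Fourier frequencies lie in $4\mathbb Z$.

Let $\tilde J_{ij}(\theta)=O_i(\theta)^{\mathsf T}J_{ij}O_j(\theta)$, and let $\bar J$ be its mean over $\theta\in[0,2\pi]$. Comparing frequencies gives
\[
\bar J_{12}=\eps\,p_1p_2^{\mathsf T},\qquad \bar J_{1j}=\bar J_{2j}=0\quad(j\ge3).
\]
For $\omega\in2\eps\N$ let $b_i(t)$ be the angular velocity of $t\mapsto O_i(\omega t)$. Rotations of single sites commute with $K$ and transform $\ell_i$ and $Q_i$ as vectors. Passing to the rotating frames therefore removes the local fields and replaces $J$ by $\tilde J(\omega t)$, for every $S\le\infty$. At times $0$ and $T$ these frames coincide with the original one, so $C_T^S$ is unchanged.

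Fix $S\in\{\frac12,\infty\}$ and $f=p\cdot s_1$, where $p$ is a unit vector orthogonal to $p_1$. Let $\bar u$ be the backward solution for the couplings $\bar J$, and let $v$ be the forward solution for the couplings $\tilde J(\omega t)$. Both have no local fields and initial value $f$. As in \eqref{eq:duhamel},
\[
\langle f,U^Sf\rangle-\langle f,\bar u(T)\rangle=\int_0^T\langle v(t),A(\omega t)\bar u(T-t)\rangle\,\dd t,
\]
where $A(\theta)$ is the interaction term of \eqref{eq:gen} for the couplings $\tilde J(\theta)-\bar J$. The operator $A$ has mean zero, so it has a periodic primitive. Integrate by parts in time, and move the generator that comes from $\dot v$ onto the other factor. The function $\bar u$ is smooth and independent of $\omega$, the coefficients of the generator are bounded uniformly in $\omega$, and $\|v(t)\|\le1$. Hence the integral is $O(1/\omega)$.

It remains to compare the two values of $\langle f,\bar u(T)\rangle$. For the couplings $\bar J$, spins $1$ and $2$ form an isolated pair. After fixed rotations this is the system \eqref{eq:factor} with $z=1$. Let $u^0$ be its solution for $\gamma=0$. Then $\phi=\cos\eps t+\ii s^3\sin\eps t$ if $S=\frac12$, and $\phi=e^{\ii\eps ts^3}$ if $S=\infty$. So $\langle f,u^0(T)\rangle$ equals $-1$ in the first case. In the second it equals $\sin(\sqrt3\pi)/(\sqrt3\pi)$, which has modulus less than $0.19$.

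In both cases $\langle u^0,Ku^0\rangle\le1+\eps^2t^2$. The difference $h=\bar u-u^0$ satisfies
\[
\frac\dd{\dd t}\|h\|^2=-2\gamma\langle h,Kh\rangle-2\gamma\langle h,Ku^0\rangle\le\frac\gamma2\langle u^0,Ku^0\rangle .
\]
Therefore $\|h(T)\|^2\le\frac\gamma{2\eps}(\pi+\pi^3/3)<0.13^2$. The two values of $\langle f,\bar u(T)\rangle$ thus differ by at least $1-0.19-0.26=0.55$, and it suffices to choose $\omega$ large.
\end{proof}

\end{document}
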